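\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\kk}{\Bbbk}
\newcommand{\Df}{\mathsf{D}}
\newcommand{\Af}{\mathsf{A}}
\newcommand{\Cf}{\mathsf{C}}
\newcommand{\Mf}{\mathsf{M}}
\newcommand{\UU}{\mathsf{U}}
\newcommand{\uu}{\mathsf{u}}
\newcommand{\VV}{\mathsf{V}}
\newcommand{\TL}{\mathsf{TL}}
\newcommand{\cTL}{\mathcal{TL}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sft}{\mathsf{t}}
\newcommand{\sfs}{\mathsf{s}}
\newcommand{\End}{\operatorname{\mathsf{End}}}
\newcommand{\Hom}{\operatorname{\mathsf{Hom}}}
\newcommand{\Inv}{\operatorname{\mathsf{Inv}}}
\newcommand{\ptr}{\operatorname{\mathsf{ptr}}}
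\newcommand{\tr}{\operatorname{\mathsf{tr}}}
\newcommand{\ot}{\otimes}
\newcommand{\cu}{{\cup}}
\newcommand{\ca}{{\cap}}

\title[Centralizer Algebras for the Double of the Taft Algebra]{Generators and Relations for the Centralizer Algebras\\ of the Drinfeld Double of the Taft Algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Drinfeld double, Taft algebra, centralizer algebra, Temperley-Lieb algebra, small quantum group, lattice W-algebra}

\begin{document}

\begin{abstract}
Let $\Df_n$ be the Drinfeld double of the Taft algebra at a primitive $n$th root of unity, and let $\VV$ be a two-dimensional simple $\Df_n$-module. Benkart, Biswal, Kirkman, Nguyen and Zhu identified $\End_{\Df_n}(\VV^{\ot k})$ with a Temperley-Lieb algebra for $k\le 2n-2$. We determine this centralizer algebra for all $k$ and all $n\ge2$. It is obtained from the Temperley-Lieb algebra by adjoining one copy of the $2\times2$ matrices, subject to five relations. We also realize it as a diagram algebra, construct a basis of crossingless diagrams, and give its dimension in closed form. The same results hold for the small and restricted quantum groups of $\mathfrak{sl}_2$, and they prove a conjecture of Gainutdinov, Saleur and Tipunin.
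\end{abstract}
\maketitle

\section{Introduction}

The Drinfeld double $\Df_n$ of the Taft algebra at a primitive $n$th root of unity $q$ is a nonsemisimple quasitriangular Hopf algebra of dimension $n^4$. If $\VV=\VV(2,r)$ is one of its two-dimensional simple modules, the R-matrix makes $\VV^{\ot k}$ a faithful module for the Temperley-Lieb algebra $\TL_k=\TL_k(\xi)$, where $\xi=-(q^{1/2}+q^{-1/2})$. Benkart, Biswal, Kirkman, Nguyen and Zhu \cite[Thm.~5.9]{BBKNZ} proved that
\begin{equation}\label{eq:small}
\End_{\Df_n}(\VV^{\ot k})=\TL_k\qquad\text{for } k\le 2n-2 .
\end{equation}
They asked for generators of the centralizer algebra beyond this range, and whether it is a diagram algebra \cite[Sec.~5.4]{BBKNZ}.

After a diagonal change of basis, the same algebra is the centralizer of a small or restricted quantum group of $\mathfrak{sl}_2$ (Lemma~\ref{lem:gauge}), and in that form it has a longer history. Gainutdinov, Saleur and Tipunin \cite{GST} studied it as the \emph{lattice W-algebra}. They found extra operators on $2n-1$ consecutive tensor factors, conjectured that these and $\TL_k$ generate the centralizer, and proved this for $n=2$. They left the problem of finding defining relations open even for $n=2$. Moore \cite{Mo} established many relations among these operators and conjectured that his list is complete. For odd $n$, Blanchet, De Renzi and Murakami \cite{BDM} constructed a full monoidal functor from an extended Temperley-Lieb category to the modules of the small quantum group, and left the determination of its kernel open.

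Our main result is a presentation for every $n$ and $k$. In the statement, $\sft_1,\dots,\sft_{k-1}$ are the generators of $\TL_k$, and $f_m$ is the Jones-Wenzl idempotent on the first $m$ strands. The diagram $h\in\TL_{3n-1}$ has $n-1$ vertical strands on the left, and $n$ nested cups and $n$ nested caps on the right. We write $\Mf$ for the algebra of $2\times2$ matrices, $e_{ij}$ for its matrix units, and $\Mf_0$ for the subspace of traceless matrices.

\begin{theorem}[Theorem~\ref{thm:main}]\label{thm:intro}
Let $n\ge2$ and $k\ge 2n-1$, and put $f=f_{2n-1}$, $\sft=\sft_{2n-1}$ and $\kappa=(-q^{1/2})^n$. Then $\End_{\Df_n}(\VV^{\ot k})$ is the algebra generated by $\TL_k$ and a copy of the vector space $\Mf$, with the following defining relations:
\begin{itemize}
\item[\rm(B1)] elements of $\Mf$ multiply as matrices, and $e_{11}+e_{22}=f$;
\item[\rm(B2)] $x\,\sft_i=\sft_i\,x$ for $x\in\Mf$ and $i\ge 2n$;
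\item[\rm(B3)] $x\,\sft f=f\,\sft\, x$ for $x\in\Mf$;
\item[\rm(B4)] $\sft\, x\,\sft=0$ for $x\in\Mf_0$;
\item[\rm(B5)] $\sum_{i,j=1}^2 e_{ij}\,h\,e_{ji}-\tfrac12 fhf=\kappa f_{3n-1}$.
\end{itemize}
Here {\rm(B3)} and {\rm(B4)} are imposed when $k\ge2n$, and {\rm(B5)} when $k\ge3n-1$.
\end{theorem}

Thus $\TL_k$ and the two operators $e_{12},e_{21}$, in a single position, generate the centralizer. This proves the conjecture of \cite{GST}. Relation (B5) cannot be omitted (Remark~\ref{rem:sharp}).

In Section~\ref{S4} we draw the elements of $\Mf$ as boxes inside Temperley-Lieb diagrams.

\begin{theorem}[Theorem~\ref{thm:skein}]
For all $n\ge2$ and all $k$, $\End_{\Df_n}(\VV^{\ot k})$ is the algebra of Temperley-Lieb diagrams with boxes labeled by $\Mf$, modulo three local rules: stacked boxes multiply as in {\rm(B1)}; closing one strand of a traceless box gives zero; and a strand may be moved over or under a box, up to an explicit sign.
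\end{theorem}

This yields Moore's conjecture, read as a statement about planar diagrams (Remark~\ref{rem:Moore}). It also leads to a complete presentation of the category studied in \cite{BDM} (Theorem~\ref{thm:odd}). In Section~\ref{S5} we prove the following.

\begin{theorem}[Theorems~\ref{thm:basis} and~\ref{thm:dim}]
The algebra $\End_{\Df_n}(\VV^{\ot k})$ has an explicit basis of crossingless diagrams with boxes. Its dimension is
\begin{equation}\label{eq:dim}
\frac1{k+1}\binom{2k}{k}+\sum_{s\ge2}(s^2-1)\left[\binom{2k}{k+sn-1}-2\binom{2k}{k+sn}+\binom{2k}{k+sn+1}\right].
\end{equation}
\end{theorem}

Theorem~\ref{thm:dim} extends the diagram description and the dimension formula to every tensor product of simple $\Df_n$-modules.

Several ingredients come from earlier work. The operators in $\Mf$, relation (B1), and the action of divided powers on the centralizer by derivations are from \cite{GST}; the partial traces behind (B4) are computed in \cite{Mo}. Our induction on $k$ is modeled on the Jones basic construction \cite{GHJ}, and (B5) is the kind of identity satisfied by a Pimsner-Popa basis \cite{PP}. Presenting a diagram category by moving strands across its generators is a technique from the skein theory of subfactors (see \cite{Bi}). The paths in Section~\ref{S5} are of the type used by Goodman and Wenzl \cite{GW} for simple Temperley-Lieb modules.

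\section{Preliminaries}\label{S2}

\emph{We fix an algebraically closed field $\kk$ of characteristic zero, an integer $n\ge2$, an element $q\in\kk$ of multiplicative order $n$, and a square root $\zeta=q^{1/2}$. We set $\epsilon=\zeta^n$ and $\kappa=(-\zeta)^n$, both of which are $\pm1$, and $[m]=(\zeta^m-\zeta^{-m})/(\zeta-\zeta^{-1})$. Thus $\xi=-[2]$.}

\medskip\noindent
{\bf The Temperley-Lieb category.} The linear monoidal category $\cTL$ has objects $0,1,2,\dots$. It is generated by a cup $\cu:0\to2$ and a cap $\ca:2\to0$, subject to the zigzag identities and $\ca\cu=\xi$. The endomorphism algebra of $k$ is $\TL_k$, and $\sft_i$ is $\cu\ca$ in positions $i,i+1$. We put $\sfs_i=1+\zeta^{-1}\sft_i$. An endomorphism $y$ keeps its name when vertical strands are added on its right.

Let $\cu_k$ and $\ca_k$ denote $k$ nested cups and caps. For an endomorphism $y$ on $k$ strands, set
\[
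\widehat y=(y\ot1_k)\,\cu_k,\qquad \ptr(y)=(1_{k-1}\ot\ca)(y\ot1)(1_{k-1}\ot\cu),
\]
so that $\sft_k\,y\,\sft_k=\ptr(y)\,\sft_k$. Moving strands between the source and the target, as in $y\mapsto\widehat y$, is called \emph{bending}. It is bijective by the zigzag identities. These also show that, for $k\ge1$, $1_k\ot\cu$ has a left inverse and $1_k\ot\ca$ has a right inverse in $\cTL$.

The Jones-Wenzl idempotent $f_m\in\TL_m$ is the unique nonzero idempotent killed on both sides by all $\sft_i$; the element $1-f_m$ lies in the ideal generated by the $\sft_i$. When $m\le n-1$ or $m\equiv-1\pmod n$, it exists and is the specialization of the generic one \cite{GW,STWZ}. We abbreviate $f=f_{2n-1}$ and $\sft=\sft_{2n-1}$. Generically, closing $n$ strands of $f_{2n-1}$ gives $(-1)^n\frac{[2n]}{[n]}f_{n-1}=(-1)^n(\zeta^n+\zeta^{-n})f_{n-1}$. Hence
\begin{equation}\label{eq:ptrf}
\ptr^n(f)=2\kappa f_{n-1}.
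\end{equation}

\medskip\noindent
{\bf Modules for the quantum group.} Let $\UU$ be Lusztig's divided power quantum group of $\mathfrak{sl}_2$ at $\zeta$, and let $\uu$ be the Hopf subalgebra generated by $E,F,K^{\pm1}$. Our coproduct is $\Delta(E)=E\ot K+1\ot E$ and $\Delta(F)=F\ot1+K^{-1}\ot F$, so that
\begin{equation}\label{eq:coprod}
\Delta(E^{(n)})\in E^{(n)}\ot K^n+1\ot E^{(n)}+\uu\ot\uu .
\end{equation}
All $\UU$-modules are finite-dimensional weight modules of type $1$. Let $L(\lambda)$, $T(\lambda)$ and $\chi_\lambda$ be the simple module, the indecomposable tilting module and the Weyl character of highest weight $\lambda\ge0$. The module $V=L(1)$ has a basis $v_1,v_2$ of weights $-1,1$, with $Ev_1=v_2$ and $Fv_2=v_1$. We use the following standard facts (see \cite[Sec.~3.4]{Do} and \cite{STWZ}).

\begin{itemize}
\item[(U1)] The formulas $\cu(1)=v_1\ot v_2-\zeta v_2\ot v_1$, $\ca(v_1\ot v_2)=-\zeta^{-1}$, $\ca(v_2\ot v_1)=1$, $\ca(v_i\ot v_i)=0$ define a fully faithful monoidal functor $k\mapsto V^{\ot k}$ from $\cTL$ to $\UU$-modules. The latter have a braiding $c$, and $c_{V,V}$ is a scalar multiple of $\sfs_1^{\pm1}$.
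\item[(U2)] Simple modules are self-dual. The module $W_j=L(jn)$ has the $j+1$ weights $jn,(j-2)n,\dots,-jn$, each once, and is killed by $E$ and $F$. For $0\le a\le n-1$, $L(a)$ has character $\chi_a$ and is simple over $\uu$, and $L(jn+a)\cong W_j\ot L(a)$. For $a\le n-2$, $L(a)\ot V\cong L(a+1)\oplus L(a-1)$, where $L(-1)=0$.
\item[(U3)] $V^{\ot m}$ is the direct sum of one copy of $T(m)$ and of modules $T(\lambda)$ with $\lambda<m$ and $\lambda\equiv m\pmod2$. When $f_m$ exists, its image is $T(m)=L(m)$, of character $\chi_m$.
\item[(U4)] For $j\ge0$ and $0\le a\le n-1$, the module $T((j+2)n-2-a)\cong W_j\ot T(2n-2-a)$ is projective and has socle $L(jn+a)$. If $a\le n-2$, its character is $\chi_{(j+2)n-2-a}+\chi_{jn+a}$. The socle of $T(2n-2-a)$ over $\uu$ is also $L(a)$.
\end{itemize}

Write $\Inv(Q)=\Hom_\uu(\kk,Q)$, regarded as a subspace of $Q$.

\begin{lemma}\label{lem:inv}
Let $Q$ be a $\UU$-module summand of $V^{\ot m}$. The common kernel of $E$ and $F$ on $Q$ is the sum of the submodules isomorphic to some $W_j$. Each summand $T((j+2)n-2)$ contributes one copy of $W_j$, each summand $T(0)$ contributes one copy of $W_0$, and the other summands contribute nothing. If $m$ is even, then $\Inv(Q)$ is the part with $j$ even.
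\end{lemma}

\begin{proof}
The common kernel is a sum of one-dimensional $\uu$-submodules. On $L(a)$ and on $T(2n-2-a)$, for $0\le a\le n-1$, it is therefore $L(0)$ if $a=0$, and zero otherwise. Tensoring a module on the left with $W_j$ tensors the common kernel with $W_j$. This proves the first two assertions. If $m$ is even, then $W_j$ occurs only when $jn$ is even, and $K$ acts on it by $q^{jn/2}$. This scalar is $1$ exactly when $j$ is even.
\end{proof}

\medskip\noindent
{\bf From the Drinfeld double to the quantum group.} We follow the conventions of \cite{BBKNZ}. The algebra $\Df_n$ has generators $a,b,c,d$, with $b,c$ grouplike, $\Delta(a)=a\ot b+1\ot a$ and $\Delta(d)=d\ot c+1\ot d$. Its simple modules are the $\VV(\ell,r)$, of dimension $\ell$, for $1\le\ell\le n$ and $r\in\mathbb Z/n\mathbb Z$. Fix $r$ and put $\rho=\zeta^{2r+1}$. The module $\VV=\VV(2,r)$ is the space $V$, with $a,b,c,d$ acting as $E$, $\rho K$, $\rho^{-1}K$, $(1-q^{-1})F$. Set
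\[
\Cf_k=\End_\uu(V^{\ot k}),\qquad G_k=\bigotimes_{i=1}^k\operatorname{diag}(1,\rho^{-i}).
\]

\begin{lemma}\label{lem:gauge}
The map $y\mapsto G_k^{-1}yG_k$ is an isomorphism $\End_{\Df_n}(\VV^{\ot k})\to\Cf_k$. It carries the action of $\TL_k$ defined in \cite{BBKNZ} to the action in {\rm(U1)}.
\end{lemma}

\begin{proof}
On $\VV^{\ot k}$ we have $a=\sum_i\rho^{k-i}E_iK_{i+1}\cdots K_k$ and $d=(1-q^{-1})\sum_i\rho^{i-k}F_iK_{i+1}\cdots K_k$, where subscripts are tensor positions. So conjugation takes $a,b,c,d$ to nonzero multiples of $E,K,K,FK$, which proves the first claim. By the proof of \cite[Thm.~4.3]{BBKNZ}, $\sft_i$ kills $v_1\ot v_1$ and $v_2\ot v_2$ in positions $i,i+1$, and has matrix $\left(\begin{smallmatrix}-\zeta^{-1}&\rho^{-1}\\ \rho&-\zeta\end{smallmatrix}\right)$ on $v_1\ot v_2,\ v_2\ot v_1$. Conjugation replaces $\rho$ by $1$, giving the matrix of $\cu\ca$.
\end{proof}

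From now on we work with $\Cf_k$. By \eqref{eq:small}, $\Cf_k=\TL_k$ for $k\le2n-2$.

\medskip\noindent
{\bf The matrix algebra.} Put
\[
W=L(n),\qquad S=f_{n-1}V^{\ot(n-1)},\qquad T=fV^{\ot(2n-1)},\qquad X_m=S\ot V^{\ot m}.
\]
Fix an isomorphism $T\cong W\ot S$, as in (U2). It identifies $fV^{\ot(2n-1+m)}$ with $W\ot X_m$, on which $E,F,K$ act as $1\ot E$, $\epsilon\ot F$, $\epsilon\ot K$. Identify $\Mf$ with $\End_\kk(W)$ by a weight basis in which $E^{(n)}$ acts as $e_{12}$, and write
\[
\alpha=e_{12},\qquad\beta=e_{21},\qquad\gamma=e_{11}-e_{22}.
\]
Let $x\in\Mf$ act as $x\ot1_S$ on $T$ and as zero on $\ker f$. This embeds $\Mf$ in $\Cf_{2n-1}$, with identity element $f$. Concretely, $\alpha=\pm E^{(n)}f$, and $\beta$ is a nonzero multiple of $F^{(n)}f$.

Let $\partial y=E^{(n)}y-yE^{(n)}$. For $x\in\Mf$, $y\in\Cf_k$ and $y'\in\Cf_l$, equation \eqref{eq:coprod} gives
\begin{equation}\label{eq:der}
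\partial x=\epsilon^{n-1}[\alpha,x],\qquad \partial(y\ot y')=\epsilon^{l}\,\partial y\ot y'+y\ot\partial y',\qquad E^{(n)}\widehat y=\epsilon^k\,\widehat{\partial y}.
\end{equation}

For $k=2n-1+m$, (U1) provides a homomorphism
\[
\theta:\End_\UU(X_m)\to f\,\TL_kf,\qquad\theta(\phi)=1_W\ot\phi .
\]
The first claim of the next lemma is a known property of boundary seam algebras (compare \cite{MRR,FP}); we include a proof. Generators $\sft_i$ whose index is out of range are to be omitted.

\begin{lemma}\label{lem:theta}
\begin{itemize}
\item[\rm(a)] $\End_\UU(X_m)$ is generated by $f_{n-1}$, $f_{n-1}\sft_{n-1}f_{n-1}$ and the $f_{n-1}\sft_i$ with $i\ge n$. The image of $\theta$ lies in the algebra generated by $f$, $f\sft f$ and the $f\sft_i$ with $i\ge2n$.
\item[\rm(b)] If $2n-1\le k\le3n-2$, then $\theta$ is bijective, and multiplication $\Mf\ot f\,\TL_kf\to f\Cf_kf$ is an isomorphism of algebras.
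\end{itemize}
\end{lemma}

\begin{proof}
(a) For $1\le p\le n-1$, let $Z_p=f_p\TL_{n-1+m}f_p$. We show by induction that $Z_p$ is generated by $f_p$, $f_p\sft_pf_p$ and the $f_p\sft_i$ with $i>p$. This is clear for $p=1$. For $p\ge2$, the induction hypothesis and Wenzl's recursion $f_p=f_{p-1}+\frac{[p-1]}{[p]}f_{p-1}\sft_{p-1}f_{p-1}$ show that $Z_{p-1}$ is generated by $f_{p-1}$, $f_p$ and the $f_{p-1}\sft_i$ with $i\ge p$. Hence $Z_p=f_pZ_{p-1}f_p$ is generated by $f_pRf_p$, where $R$ is the unital algebra generated by the $\sft_i$ with $i\ge p$. The Temperley-Lieb relations give $R=R'+R'\sft_pR'$, where $R'$ is generated by the $\sft_i$ with $i>p$. Since $R'$ commutes with $f_p$, the induction is complete.

Now $Z_{n-1}=\End_\UU(X_m)$, and $\theta(f_{n-1}\sft_i)=f\sft_{i+n}$ for $i\ge n$. Finally, $\theta(f_{n-1}\sft_{n-1}f_{n-1})$ lies in $f\,\TL_{2n}f=\kk f+\kk f\sft f$.

(b) Here $X_m$ is a summand of $V^{\ot(k-n)}$ with $k-n\le2n-2$, so $\End_\uu(X_m)=\End_\UU(X_m)$. Consequently $f\Cf_kf=\Mf\ot\End_\UU(X_m)$. Suppose that $\sum x_i\ot\phi_i$ is $\UU$-linear, with the $\phi_i$ linearly independent. It preserves weights, so each $x_i$ is diagonal. It commutes with $E^{(n)}$, so each $x_i$ commutes with $\alpha$ by \eqref{eq:coprod}. Thus the $x_i$ are scalars, and $f\,\TL_kf=1\ot\End_\UU(X_m)$.
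\end{proof}

\section{A presentation of the centralizer algebra}\label{S3}

We first check the relations of Theorem~\ref{thm:intro}. We then prove that they suffice by means of a criterion that will be used again in Section~\ref{S4}.

\subsection{Verifying the relations}

Since $X_n$ contains $T$ as the image of $f$, we have an idempotent
\[
g=\theta(f)\in\TL_{3n-1}\qquad\text{with image}\qquad W\ot T\cong L(3n-1)\oplus S .
\]
The decomposition follows from (U3), because the character of $W\ot T$ is $\chi_{3n-1}+\chi_{n-1}$.

\begin{proposition}\label{prop:rel}
Relations {\rm(B1)--(B5)} hold in $\Cf_k$, and $\ptr(x)=0$ for $x\in\Mf_0$.
\end{proposition}

\begin{proof}
Relations (B1) and (B2) hold by construction. By Lemma~\ref{lem:theta}(b) with $k=2n$, the algebra $\Mf$ commutes with $f\sft f$, which is (B3).

The operators $\ptr(\alpha)$ and $\ptr(\beta)$ shift weights by $\pm2n$. They lie in $\Cf_{2n-2}=\TL_{2n-2}$, which preserves weights, so they vanish. As $\partial\sft=0$, equation \eqref{eq:der} gives $\sft\gamma\sft=\pm\partial(\sft\beta\sft)=0$, and hence $\ptr(\gamma)=0$. This proves (B4).

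For (B5), put $\eta=f(1_{n-1}\ot\cu_n)$ and $\eta'=(1_{n-1}\ot\ca_n)f$, so that $fhf=\eta\eta'$. Because $f$ absorbs $f_{n-1}$, we may regard these as $\UU$-maps $\eta:S\to W\ot X_n$ and $\eta':W\ot X_n\to S$. By \eqref{eq:ptrf} and the previous paragraph,
\begin{equation}\label{eq:eta}
\eta'x\eta=\ptr^n(x)=\kappa\tr(x)\,1_S\qquad(x\in\Mf).
\end{equation}
It follows that $z=\kappa\sum_{i,j}e_{ij}\,\eta\eta'\,e_{ji}$ is an idempotent whose trace as a linear operator is $4\dim S=4n$.

Write $X_n=T\oplus X'$, where $X'$ is the kernel of $f$. The weight $2n-1$ does not occur in $X'$, and $T$ is simple. Therefore $\Hom_\UU(S,W\ot X')\cong\Hom_\UU(T,X')=0$, and similarly $\Hom_\UU(W\ot X',S)=0$. So $g\eta=\eta$ and $\eta'g=\eta'$. Since $g$ commutes with $\Mf$, we get $gzg=z$. Both idempotents have rank $4n$, so $z=g$.

By \eqref{eq:eta}, $P=\frac\kappa2fhf$ is an idempotent of $g\TL_{3n-1}g$ with image isomorphic to $S$. Thus $g-P$ is an idempotent of $\TL_{3n-1}$ with image $L(3n-1)$. There are no nonzero $\UU$-maps between this module and $V^{\ot(3n-3)}$, so every $\sft_i$ kills $g-P$ on both sides. Hence $z-P=f_{3n-1}$, and multiplying by $\kappa$ gives (B5).
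\end{proof}

\subsection{Towers of algebras}

By a \emph{tower} we mean a sequence of unital algebras $\Af_0\to\Af_1\to\cdots$ with homomorphisms $\pi_k:\Af_k\to\Cf_k$ such that:
\begin{itemize}
\item $\Af_k=\TL_k$ for $k\le2n-2$;
\item for $k\ge2n-1$, $\Af_k$ is generated by $\TL_k$ and $\Mf$, and (B1)--(B4) hold in it;
\item all the maps send each generator to the generator of the same name.
\end{itemize}
The maps $\Af_{k-1}\to\Af_k$ are not assumed injective; in a formula inside $\Af_k$, the symbol $\Af_j$ stands for its image. Let $J_k$ be the ideal of $\Af_k$ generated by $\sft_{k-1}$. It contains every $\sft_i$, since $\sft_i\sft_{i+1}\sft_i=\sft_i$. By (B2), (B3) and Lemma~\ref{lem:theta}(a), in any tower
\begin{equation}\label{eq:commute}
\text{$\Mf$ commutes with the image of $\theta$.}
\end{equation}

\begin{lemma}\label{lem:tower}
In any tower, the following hold for $k\ge2$:
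\begin{itemize}
\item[\rm(a)] $\sft_{k-1}\Af_{k-1}\sft_{k-1}\subseteq\Af_{k-2}\sft_{k-1}$;
\item[\rm(b)] $\Af_k=\Af_{k-1}+\Af_{k-1}\sft_{k-1}\Af_{k-1}$, with an additional summand $\Mf_0$ when $k=2n-1$;
\item[\rm(c)] $\Af_k\sft_{k-1}=\Af_{k-1}\sft_{k-1}$ and $\sft_{k-1}\Af_k=\sft_{k-1}\Af_{k-1}$.
\end{itemize}
\end{lemma}

\begin{proof}
We use induction on $k$. Part (a) is clear for $k=2$. For $k>2$, $\sft_{k-1}$ commutes with $\Af_{k-2}$. So (a) follows from (b) for $k-1$, the Temperley-Lieb relations and, when $k=2n$, relation (B4).

By (a), $\Af_{k-1}+\Af_{k-1}\sft_{k-1}\Af_{k-1}$ is a subalgebra. For $k\ne2n-1$ it contains all the generators of $\Af_k$. For $k=2n-1$ it is $\TL_k$, and $\Af_k=\TL_k+\Mf_0$ because the $\sft_i$ kill $\Mf=f\Mf f$ on both sides. This proves (b), and (c) follows from (a) and (b).
\end{proof}

\begin{proposition}\label{prop:criterion}
If a tower satisfies $J_{3n-1}=\Af_{3n-1}$, then every $\pi_k$ is an isomorphism.
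\end{proposition}

\begin{proof}
The hypothesis gives $1\in J_k$ for all $k\ge3n-1$. The claim holds for $k\le2n-2$ by \eqref{eq:small}. Let $k\ge2n-1$, assume that $\pi_{k-1}$ is bijective, and put $N=\ker\pi_k$.

Bending one strand shows that $y\mapsto y(1_{k-2}\ot\cu)$ is a bijection from $\Cf_{k-1}$ to $\Hom_\uu(V^{\ot(k-2)},V^{\ot k})$. As $\ca$ is a surjective linear map,
\begin{equation}\label{eq:push}
y\mapsto y\,\sft_{k-1}\quad\text{is a bijection}\quad\Cf_{k-1}\to\Cf_k\sft_{k-1}.
\end{equation}
Let $y\in N$. By Lemma~\ref{lem:tower}(c), $y\sft_{k-1}=y'\sft_{k-1}$ for some $y'\in\Af_{k-1}$. Then \eqref{eq:push} gives $\pi_{k-1}(y')=0$, so $y'=0$. Thus $N\sft_{k-1}=0$, and $NJ_k=0$ because $N$ is an ideal. Also, \eqref{eq:push} shows that $\Cf_k\sft_{k-1}$ lies in the image of $\pi_k$. Together with the same arguments on the other side, this yields
\begin{equation}\label{eq:J}
NJ_k=J_kN=0,\qquad \Cf_k\,\pi_k(J_k)+\pi_k(J_k)\,\Cf_k\subseteq\pi_k(\Af_k).
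\end{equation}
If $k\ge3n-1$, then $1\in J_k$, and we are done.

Suppose that $k\le3n-2$. Since $1-f\in J_k$, \eqref{eq:J} gives $N\subseteq f\Af_kf$ and $\Cf_k=f\Cf_kf+\pi_k(\Af_k)$. It remains to see that $f\Af_kf\to f\Cf_kf$ is bijective. As $\Mf=f\Mf f$, the algebra $f\Af_kf$ is generated by $\Mf$ and $f\,\TL_kf$. These commute, by \eqref{eq:commute} and the surjectivity of $\theta$. So the first map in
\[
\Mf\ot f\,\TL_kf\longrightarrow f\Af_kf\longrightarrow f\Cf_kf
\]
is surjective. The composite is bijective by Lemma~\ref{lem:theta}(b), and therefore so is the second map.
\end{proof}

\begin{theorem}\label{thm:main}
For $n\ge2$ and $k\ge2n-1$, the algebra generated by $\TL_k$ and $\Mf$ subject to {\rm(B1)--(B5)} is isomorphic to $\Cf_k$, and hence to $\End_{\Df_n}(\VV(2,r)^{\ot k})$ for every $r$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:rel}, these algebras form a tower. Since $h\in J_{3n-1}$, relation (B5) puts $f_{3n-1}$ in $J_{3n-1}$. This ideal also contains $1-f_{3n-1}$, so it contains $1$. Now apply Proposition~\ref{prop:criterion} and Lemma~\ref{lem:gauge}.
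\end{proof}

\begin{remark}\label{rem:sharp}
The assignment $\sft_i\mapsto0$, $x\mapsto x$ respects (B1)--(B4) but not (B5). So (B5) is independent of the other relations for every $k\ge3n-1$. By Theorem~\ref{thm:main} for $k=3n-2$, it cannot be replaced by relations involving only the first $3n-2$ strands.
\end{remark}

\section{Diagram calculus}\label{S4}

\subsection{Diagrams with boxes}

Put $\sigma^{\pm}=\sfs_1^{\pm1}\sfs_2^{\pm1}\cdots\sfs_{2n-1}^{\pm1}$. Up to scalars, these braids carry one strand over or under $2n-1$ others. Let $x\mapsto x^\tau$ be the automorphism of $\Mf$ that multiplies $\alpha$ and $\beta$ by $\epsilon$. Define $\cS$ to be the linear monoidal category obtained from $\cTL$ by adjoining \emph{boxes} $x:2n-1\to2n-1$, depending linearly on $x\in\Mf$, subject to:
\begin{itemize}
\item[(S1)] boxes compose as matrices, and the box of the identity matrix is $f$;
\item[(S2)] $\ptr(x)=0$ for $x\in\Mf_0$;
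\item[(S3)] $\sigma^\pm(x\ot1)=(1\ot x^\tau)\,\sigma^\pm$ for $x\in\Mf$.
\end{itemize}

These relations hold on tensor powers of $V$. Only (S3) needs comment. On $\VV^{\ot 2n}$, each $\sfs_i$ acts as a fixed multiple of the braiding of $\Df_n$-modules. By naturality, $\sigma^\pm(\tilde x\ot1)=(1\ot\tilde x)\sigma^\pm$ for $\tilde x=G_{2n-1}xG_{2n-1}^{-1}$. The conjugation in Lemma~\ref{lem:gauge} takes $\tilde x\ot1$ to $x\ot1$, and it takes $1\ot\tilde x$ to $1\ot HxH^{-1}$, where $H=\operatorname{diag}(1,\rho)^{\ot(2n-1)}$. Since $\rho^n=\epsilon$, we have $HxH^{-1}=x^\tau$. We thus obtain a monoidal functor $\Phi$ from $\cS$ to $\uu$-modules.

\begin{lemma}\label{lem:double}
Let $D_p=\sfs_p\cdots\sfs_1\sfs_1\cdots\sfs_p$. If $f_p$ exists, then
$f_pD_pf_p=f_p+\zeta^{-1}(1-q^{-p})f_p\sft_pf_p$.
\end{lemma}

\begin{proof}
We have $\sfs_1\cdots\sfs_pf_p=\big(1+\sum_{i=1}^p\zeta^{i-p-1}\sft_i\sft_{i+1}\cdots\sft_p\big)f_p$, and the same with all products reversed. The element $f_p\sft_p\cdots\sft_j\,\sft_i\cdots\sft_pf_p$ is $f_p\sft_pf_p$ times $\xi$, $1$ or $0$, according as $|i-j|$ is $0$, $1$ or larger. So the coefficient of $f_p\sft_pf_p$ is
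\[
2\zeta^{-1}+\xi\sum_{l=1}^p\zeta^{-2l}+2\sum_{l=1}^{p-1}\zeta^{-2l-1}=\zeta^{-1}-\zeta^{-2p-1}.\qedhere
\]
\end{proof}

By (U1), every $\UU$-module summand of a tensor power of $V$, and every $\UU$-map between such summands, makes sense in the idempotent completion of $\cS$. We use this freely below.

\begin{theorem}\label{thm:skein}
If $k\equiv l\pmod2$, then $\Phi:\Hom_\cS(k,l)\to\Hom_\uu(V^{\ot k},V^{\ot l})$ is bijective. In particular, $\End_\cS(k)\cong\End_{\Df_n}(\VV(2,r)^{\ot k})$ for all $k$ and $r$. If $\epsilon=-1$, then $\Phi$ is fully faithful.
\end{theorem}

\begin{proof}
Let $\Af_k\subseteq\End_\cS(k)$ be generated by $\TL_k$ and the boxes on the first $2n-1$ strands.

\smallskip\noindent\emph{Step 1: The $\Af_k$ form a tower.} Relations (B1) and (B2) are clear, and (B4) follows from (S2). By (S3), $\Mf$ commutes with $(\sigma^-)^{-1}\sigma^+=D_{2n-1}$. As $1-q^{1-2n}\ne0$, Lemma~\ref{lem:double} shows that $\Mf$ commutes with $f\sft f$, which is (B3).

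\smallskip\noindent\emph{Step 2: $J_{3n-1}=\Af_{3n-1}$.} Let $x,y\in\Mf$. Repeated use of (S3) gives $c_{T,T}(y\ot1_T)c_{T,T}^{-1}=1_T\ot y^\tau$, and this commutes with $x\ot1_T$. Let $Y=W\ot T$ be the image of $g$. Since $T=W\ot S$, the hexagon identities for $\UU$-modules give
\[
c_{T,T}=(1_W\ot\phi)(\mu\ot1_S)(1_W\ot\psi),
\]
where $\mu=c_{W,W}\ot1_S$ is an automorphism of $Y$, and
\[
\psi=c_{S,T}:S\ot T\to T\ot S,\qquad\phi=c_{W,S}\ot1_S:T\ot S\to S\ot T
\]
are isomorphisms. Both $S\ot T$ and $T\ot S$ are summands of $X_{2n-1}$, so $1_W\ot\psi$ and $1_W\ot\phi$ lie in the image of $\theta$. By \eqref{eq:commute}, they intertwine $x\ot1_T$ with $xg\ot1_S$ for every $x\in\Mf$. Conjugating our commutation relation by $1_W\ot\phi$ therefore gives
\[
w\ot1_S=0,\qquad\text{where}\quad w=[\,xg,\ \mu\,(yg)\,\mu^{-1}\,]\in g\Af_{3n-1}g .
\]
Let $\mathrm{ev}:S\ot S\to\kk$ be a nonzero $\UU$-map. Then $w(1_Y\ot\mathrm{ev})=(1_Y\ot\mathrm{ev})(w\ot1_S\ot1_S)=0$. Since $Y$ is projective, $1_Y\ot\mathrm{ev}$ has a $\UU$-linear right inverse. Hence $w=0$.

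Modulo $J_{3n-1}$, an element of $\TL_{3n-1}$ equals its eigenvalue on $v_1^{\ot(3n-1)}$. Thus $g$ becomes $1$, and $\mu,\mu^{-1}$ become mutually inverse scalars. So $w=0$ implies $xy-yx\in J_{3n-1}$ for all $x,y\in\Mf$. As $\Mf$ is simple and noncommutative, $f\in J_{3n-1}$, and hence $1\in J_{3n-1}$. By Proposition~\ref{prop:criterion}, $\Phi$ maps every $\Af_k$ isomorphically onto $\Cf_k$.

\smallskip\noindent\emph{Step 3: $\End_\cS(k)=\Af_k$.} By Lemma~\ref{lem:tower}, $\sft_{p-1}\Af_p\sft_{p-1}\subseteq\Af_{p-2}\sft_{p-1}$. For $p\ge3$ we cancel the outer cup and cap, using their one-sided inverses, and get
\begin{equation}\label{eq:compress}
(1_{p-2}\ot\ca)\,\Af_p\,(1_{p-2}\ot\cu)\subseteq\Af_{p-2}.
\end{equation}
This is also clear for $p=2$.

By (S3), a box in any position on $l$ strands belongs to $\Af_l$. So a diagram $y\in\End_\cS(k)$ is a composite of morphisms of $\cTL$ and of elements of algebras $\Af_l$ with $l\ge2n-1$ and $l\equiv k\pmod 2$. Choose $p$ of the same parity, larger than $k$ and all these $l$. Let $u_l=1_l\ot\cu^{\ot(p-l)/2}$, and let $u_l'$ be a left inverse of $u_l$ in $\cTL$. Each $z\in\Af_l$ equals $u_l'(z\ot1_{p-l})u_l$. Consequently $y\in d\,\Af_p\,d'$ for morphisms $d:p\to k$ and $d':k\to p$ of $\cTL$. By the zigzag identities, $d'\in\TL_p\,(1_k\ot\cu^{\ot(p-k)/2})$ and $d\in(1_k\ot\ca^{\ot(p-k)/2})\,\TL_p$. Repeated use of \eqref{eq:compress} now gives $y\in\Af_k$.

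\smallskip
This proves the theorem for $k=l$, and bending gives the case $k\equiv l\pmod2$. If $\epsilon=-1$ and $k\not\equiv l\pmod 2$, both spaces are zero, because $K^n$ acts on $V^{\ot k}$ by $(-1)^k$.
\end{proof}

\subsection{The self-dual module}

In this subsection $\epsilon=1$, so $n$ is odd. Now there are also $\uu$-maps between tensor powers of different parity; this is the setting of \cite{BDM}. For $r=\frac{n-1}2$ we have $\rho=1$, so that $\Hom_\uu(V^{\ot k},V^{\ot l})=\Hom_{\Df_n}(\VV^{\ot k},\VV^{\ot l})$ for all $k,l$. We define the braiding using $\zeta^{1/2}=\zeta^{(n+1)/2}$. Then $c_{W,V}$ and $c_{V,W}$ are the ordinary flips, since $E,F$ kill $W$ and $(\zeta^{1/2})^n=1$.

By Lemma~\ref{lem:inv}, $\Omega=\Inv(V^{\ot(3n-2)})$ is a $\UU$-submodule isomorphic to $W$. For $w\in W$ and $\varphi\in W^*$ there are $\uu$-maps $\iota_w=w\ot1_S:S\to T$ and $p_\varphi=\varphi\ot1_S:T\to S$. Bending identifies the space of all $\iota_w$ with $\Omega$, and likewise the space of all $p_\varphi$.

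Let $\cS'$ be obtained from $\cS$ by adjoining \emph{vertices} $\omega:0\to3n-2$, depending linearly on $\omega\in\Omega$. In $\cS'$, the symbols $\iota_w$ and $p_\varphi$ denote the corresponding bent vertices. We impose the following relations, where $Q=V^{\ot(3n-2)}$:
\begin{itemize}
\item[(S4)] a cap on two adjacent legs of a vertex gives zero;
\item[(S5)] $c_{Q,V}(\omega\ot1)=1\ot\omega=c_{V,Q}^{-1}(\omega\ot1)$;
\item[(S6)] $p_\varphi\iota_w=\varphi(w)f_{n-1}$, and $\iota_wp_\varphi$ is the box of the matrix $w\ot\varphi$.
\end{itemize}
These hold for the actual linear maps, so $\Phi$ extends to $\cS'$.

\begin{theorem}\label{thm:odd}
If $\epsilon=1$, the functor $\Phi$ from $\cS'$ to $\uu$-modules is fully faithful.
\end{theorem}

\begin{proof}
By (S3) and (S5), $c$ is natural for all morphisms of $\cS'$. Hence
\[
\iota_w\ot p_\varphi=(\iota_w\ot1_S)\,c_{S,S}^{-1}\,(p_\varphi\ot1_S)\,c_{S,T}.
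\]
By Lemmas~\ref{lem:theta}(a) and~\ref{lem:double}, $\End_\UU(X_{n-1})$ is generated by the $\sft_i$ with $i\ge n$ and the double braiding of $S$ with the next strand. For each such generator $\psi$, naturality gives $(\iota_w\ot1)\psi=\psi'(\iota_w\ot1)$ with $\psi'$ in $\cTL$. The same is then true for $\psi=c_{S,S}^{-1}$. By (S6), $\iota_w\ot p_\varphi$ therefore lies in the image of $\cS$. After bending and braiding, so does any tensor product $\omega\ot\omega'$ of two vertices.

By (S5) and (S6), $\Hom_{\cS'}(0,m)$ is spanned by morphisms $d\,(\omega_1\ot\cdots\ot\omega_j)$ with $d$ in $\cTL$. Here $j\equiv m\pmod2$, as $3n-2$ is odd. For even $m$, all these morphisms come from $\cS$, so $\Phi$ is bijective on $\Hom_{\cS'}(0,m)$ by Theorem~\ref{thm:skein}. For odd $m$, each has the form $y\,\omega$ with $y$ in $\cS$.

It remains to treat $\Hom_{\cS'}(0,T(\lambda))$ for odd $\lambda$. If $\lambda\le n-2$, every $y\in\Hom_\cS(3n-2,\lambda)$ lies in $\cTL$, by Theorem~\ref{thm:skein} and \eqref{eq:small}, because $3n-2+\lambda\le2(2n-2)$. So $y\,\omega=0$ by (S4), and also $\Inv(T(\lambda))=0$. If $\lambda\ge n-1$, then $T(\lambda)$ is projective, and hence a summand of $T(\lambda)\ot S\ot S$. By (S6), $S$ is a summand of $T$ in $\cS'$. So $T(\lambda)$ is a summand of $T(\lambda)\ot S\ot T$, which lives on an even number of strands, and the even case applies. Bending completes the proof.
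\end{proof}

\section{Bases and dimensions}\label{S5}

We identify $\Cf_k$ with $\Inv(V^{\ot2k})$ by bending, so that all $2k$ boundary points of a diagram lie on one line.

\subsection{A basis of diagrams}

A \emph{link diagram} $\lambda\to m$ is a Temperley-Lieb diagram without caps. Reading its $m$ upper endpoints from left to right gives a path from height $0$ to height $\lambda$: step down at the right end of each cup, and step up at every other point.

Fix $j\ge1$ and put $w=(2j+1)n-1$. For $w\le\lambda\le w+n-1$, call a link diagram $\lambda\to m$ \emph{admissible} if its path does not reach height $w+n$ after its last visit to height $w$. Let $L_\lambda=L(2w-\lambda)$. By (U3) and (U4), $T(\lambda)$ is the only indecomposable tilting module with $L_\lambda$ in its socle. Thus $\Hom_\UU(L_\lambda,V^{\ot m})$ is zero for $m<\lambda$, and is spanned by one embedding $\nu_\lambda$ for $m=\lambda$.

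\begin{lemma}\label{lem:link}
The maps $d\,\nu_\lambda$, with $d:\lambda\to m$ admissible, form a basis of $\Hom_\UU(L_\lambda,V^{\ot m})$.
\end{lemma}

\begin{proof}
If $\lambda=w$, every link diagram is admissible and $L_w$ is the image of $f_w$. The $d f_w$ span $\Hom_{\cTL}(w,m)f_w$, since caps kill $f_w$. They are independent, since $df_w\equiv d$ modulo diagrams with a cap.

For $\lambda>w$ we use induction on $m$, the case $m<\lambda$ being trivial. By (U2), $L_\lambda\ot V\cong L_{\lambda-1}\oplus L_{\lambda+1}$, where we set $L_{w+n}=0$. Bending the last strand gives
\[
\Hom_\UU(L_\lambda,V^{\ot m})\cong\Hom_\UU(L_{\lambda-1},V^{\ot(m-1)})\oplus\Hom_\UU(L_{\lambda+1},V^{\ot(m-1)}).
\]
There are two kinds of admissible diagrams $d$, according to the last step of the path.

If that step is up, then $d=d'\ot1$ for an arbitrary admissible $d':\lambda-1\to m-1$. The bent form of $\nu_\lambda$ is a nonzero map to $V^{\ot(\lambda-1)}$, and it must vanish on $L_{\lambda+1}$. So $d\nu_\lambda$ corresponds to a nonzero multiple of $(d'\nu_{\lambda-1},0)$.

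If that step is down, then $\lambda+1<w+n$ and $d=(d''\ot1)(1_\lambda\ot\cu)$ for an arbitrary admissible $d'':\lambda+1\to m-1$. The bent form of $d\nu_\lambda$ is $d''(\nu_\lambda\ot1)$. Since $\nu_\lambda\ot1$ is injective, $d\nu_\lambda$ corresponds to a nonzero multiple of a pair $(*,d''\nu_{\lambda+1})$. The claim follows by triangularity.
\end{proof}

We will apply this with $\lambda=\lambda_j:=2(j+1)n-2$, for which $L_\lambda=W_{2j}$. Let $x^{[p]}$ denote the box $x$ with $p$ strands on its left. For $-j\le i\le j$, define the \emph{staircase}
\[
z_{j,i}=x_1^{[0]}\,x_2^{[n]}\cdots x_j^{[(j-1)n]}\in\Cf_{(j+1)n-1},
\]
where the first $|i|$ labels are $\alpha$ if $i\ge0$ and $\beta$ if $i<0$, and the remaining labels are $\gamma$. Then $\widehat z_{j,i}$ is a crossingless diagram with $\lambda_j$ legs.

\begin{theorem}\label{thm:basis}
The following diagrams form a basis of $\Cf_k\cong\Inv(V^{\ot2k})$:
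\begin{itemize}
\item[\rm(a)] the Temperley-Lieb diagrams $0\to2k$;
\item[\rm(b)] the diagrams $d\,\widehat z_{j,i}$, where $j\ge1$, $-j\le i\le j$, and $d:\lambda_j\to2k$ is admissible.
\end{itemize}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:inv},
\[
\Inv(V^{\ot2k})=\bigoplus_{j\ge0}\Hom_\UU(W_{2j},V^{\ot2k})\ot W_{2j},
\]
and morphisms of $\cTL$ respect these decompositions. The diagrams in (a) are a basis of the component $j=0$. The space $\Inv(V^{\ot\lambda_j})$ has no component of index greater than $j$, and its component of index $j$ is one copy of $W_{2j}$. The vector $\widehat z_{j,i}$ has weight $2in$. If each $\widehat z_{j,i}$ has nonzero projection to this copy, then these $2j+1$ projections form a basis of it, and the theorem follows from Lemma~\ref{lem:link} by triangularity in $j$.

First let $i=j$. The weight $2jn$ occurs only in the top component, so it suffices to show that $z_{j,j}\neq0$. The coefficient $e$ of $v_1^{\ot(n-1)}\ot v_2^{\ot n}$ in $\alpha\,v_1^{\ot(2n-1)}=\pm E^{(n)}v_1^{\ot(2n-1)}$ is a power of $\zeta$, up to sign. Apply $z_{j,j}$ to $v_1^{\ot((j+1)n-1)}$, and consider the coefficient of $v_1^{\ot(n-1)}\ot v_2^{\ot jn}$. The rightmost box acts first and creates $n$ factors $v_2$. They must fill the last $n$ positions, which no other box touches. The next box then receives only factors $v_1$, and the argument repeats. The coefficient is thus $e^j\ne0$.

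For general $i$, use \eqref{eq:der} and the Leibniz rule, with $[\alpha,\beta]=\gamma$, $[\alpha,\gamma]=-2\alpha$ and $[\alpha,\alpha]=0$. In $\partial^{j-i}z_{j,i}$, the only surviving terms differentiate each $\beta$ twice and each $\gamma$ once, and these terms are all equal. So $(E^{(n)})^{j-i}\,\widehat z_{j,i}$ is a nonzero multiple of $\widehat z_{j,j}$, and the top component of $\widehat z_{j,i}$ is nonzero.
\end{proof}

\begin{remark}\label{rem:Moore}
Let $\zeta=e^{\pi i/n}$. Moore's extra generators are nonzero multiples of $\alpha$ and $\beta$, and his Temperley-Lieb generators are the $-\sft_i$. We read \cite[Conj.~1.1]{Mo} as a statement about planar diagrams, with the signs of cups and caps normalized as in (U1). His relations \cite[Thm.~3.1]{Mo} give (S1), and his partial trace formulas give (S2). They also say that $\alpha$ is killed by caps and preserved by rotation, so that every diagram with $4n$ legs whose only box is $\alpha$ reduces to a multiple of one of the $4n$ rotations of $\alpha\ot1$. Finally, they include two independent linear relations among these rotations.

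By Theorem~\ref{thm:basis}, these rotations span the weight $2n$ subspace of $\Inv(V^{\ot4n})$, which has dimension $4n-2$. So Moore's two relations generate all linear relations among them. On expanding $\sigma^\pm$, (S3) for $\alpha$ becomes such a relation. The same applies to $\beta$, and (S3) for all of $\Mf$ follows by taking products. Theorem~\ref{thm:skein} therefore shows that Moore's relations are complete.
\end{remark}

\subsection{Tensor products of arbitrary simple modules}

Let $Y=\VV(\ell_1,r_1)\ot\cdots\ot\VV(\ell_p,r_p)$, where $1\le\ell_i\le n$. Put $k=\sum_i(\ell_i-1)$ and $\mathbf f=f_{\ell_1-1}\ot\cdots\ot f_{\ell_p-1}\in\TL_k$. Define the classical Clebsch-Gordan multiplicities $m_\lambda$ by $\prod_i\chi_{\ell_i-1}^2=\sum_\lambda m_\lambda\chi_\lambda$.

\begin{theorem}\label{thm:dim}
We have $\End_{\Df_n}(Y)\cong\mathbf f\,\End_\cS(k)\,\mathbf f$, and
\[
\dim\End_{\Df_n}(Y)=m_0+\sum_{s\ge2}(s^2-1)\,(m_{2sn-2}-m_{2sn}).
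\]
This algebra equals its subalgebra $\mathbf f\,\TL_k\mathbf f$ if and only if $k\le2n-2$. For $Y=\VV(2,r)^{\ot k}$, the dimension is \eqref{eq:dim}.
\end{theorem}

\begin{proof}
We have $\VV(\ell,r)\cong f_{\ell-1}\VV(2,0)^{\ot(\ell-1)}\ot\VV(1,r)$. The braiding of $\Df_n$-modules moves all the one-dimensional factors to the right, where they do not affect the endomorphism algebra. So the first claim follows from Theorem~\ref{thm:skein}.

Put $Y'=\mathbf fV^{\ot k}$. The dimension in question is that of $\Inv(Q)$, where $Q=Y'\ot(Y')^*$ is a summand of $V^{\ot2k}$ with character $\sum m_\lambda\chi_\lambda$. Let $a_\lambda$ be the multiplicity of $T(\lambda)$ in $Q$. By (U3) and (U4),
\[
m_0=a_0+a_{2n-2},\qquad m_{2sn-2}=a_{2sn-2}+a_{2sn},\qquad m_{2sn}=a_{2sn}+a_{2(s+1)n-2}\qquad(s\ge2).
\]
Hence $m_{2sn-2}-m_{2sn}=a_{\lambda_{s-1}}-a_{\lambda_s}$. Lemma~\ref{lem:inv} gives $\dim\Inv(Q)=m_0+\sum_{j\ge1}(2j+1)a_{\lambda_j}$, and summation by parts yields the formula. When all $\ell_i=2$, we have $m_{2i}=\binom{2k}{k+i}-\binom{2k}{k+i+1}$, which gives \eqref{eq:dim}.

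If $k\le2n-2$, the two algebras agree by \eqref{eq:small}. If $k\ge2n-1$, then $Y'$ has the summand $T(k)$, which is indecomposable over $\UU$. By (U4), it has a tensor factor $W_j$ with $j\ge1$, so it decomposes over $\uu$. The algebras therefore differ.
\end{proof}

\begin{example}
For $n=2$ and $k=3,4,5$, formula \eqref{eq:dim} gives $8,32,128$, in agreement with the value $2^{2k-3}$ in \cite{GST}. For $n=5$ and $k=9,10,11$, it gives $4865$, $16850$, $59350$, in agreement with the path-counting formula \cite[Thm.~5.4]{BBKNZ}. (The last two totals in \cite[Table~1]{BBKNZ} are smaller by $4$, because a term $2^2$ is missing from the column $\sum(s_i+p_i)^2$.) A formula of similar shape to \eqref{eq:dim} was conjectured in \cite[Sec.~2]{Mo}.
\end{example}

\subsection{Further questions}
\begin{enumerate}
\item For $\ell\ge3$, Theorem~\ref{thm:dim} describes $\End_{\Df_n}(\VV(\ell,r)^{\ot k})$ by diagrams and local relations, but not by algebra generators. Is there a presentation like that of Theorem~\ref{thm:intro}?
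\item What replaces (B5) and the basis of Theorem~\ref{thm:basis} in positive characteristic?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BBKNZ} G.~Benkart, R.~Biswal, E.~Kirkman, V.~C.~Nguyen and J.~Zhu, \emph{Tensor representations for the Drinfeld double of the Taft algebra}, J. Algebra \textbf{606} (2022); arXiv:2012.15277.

\bibitem{Bi} S.~Bigelow, \emph{Skein theory for the ADE planar algebras}, J. Pure Appl. Algebra \textbf{214} (2010), 658--666.

\bibitem{BDM} C.~Blanchet, M.~De Renzi and J.~Murakami, \emph{Diagrammatic construction of representations of small quantum $\mathfrak{sl}_2$}, Transform. Groups \textbf{27} (2022); arXiv:1910.12427.

\bibitem{Do} S.~Donkin, \emph{The $q$-Schur Algebra}, London Math. Soc. Lecture Note Ser. \textbf{253}, Cambridge Univ. Press, 1998.

\bibitem{FP} S.~M.~Flores and E.~Peltola, \emph{Generators, projectors, and the Jones-Wenzl algebra}, arXiv:1811.12364.

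\bibitem{GST} A.~M.~Gainutdinov, H.~Saleur and I.~Yu.~Tipunin, \emph{Lattice W-algebras and logarithmic CFTs}, J. Phys. A \textbf{47} (2014); arXiv:1212.1378.

\bibitem{GHJ} F.~M.~Goodman, P.~de la Harpe and V.~F.~R.~Jones, \emph{Coxeter Graphs and Towers of Algebras}, MSRI Publ. \textbf{14}, Springer, 1989.

\bibitem{GW} F.~M.~Goodman and H.~Wenzl, \emph{The Temperley-Lieb algebra at roots of unity}, Pacific J. Math. \textbf{161} (1993), 307--334.

\bibitem{Mo} S.~Moore, \emph{Non-semisimple planar algebras from the representation theory of $\bar U_q(\mathfrak{sl}_2)$}, Rev. Math. Phys. \textbf{30} (2018); arXiv:1703.00271.

\bibitem{MRR} A.~Morin-Duchesne, J.~Rasmussen and D.~Ridout, \emph{Boundary algebras and Kac modules for logarithmic minimal models}, Nuclear Phys. B \textbf{899} (2015); arXiv:1503.07584.

\bibitem{PP} M.~Pimsner and S.~Popa, \emph{Entropy and index for subfactors}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{19} (1986), 57--106.

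\bibitem{STWZ} L.~Sutton, D.~Tubbenhauer, P.~Wedrich and J.~Zhu, \emph{$\mathrm{SL}_2$ tilting modules in the mixed case}, Selecta Math. \textbf{29} (2023); arXiv:2105.07724.

\end{thebibliography}

\end{document}
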